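# The sharp Hausdorff gauge for David circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri showed that a David map can send a set of dimension 0, or the unit circle, to a set of dimension 2. We determine how large such a circle can be, down to the iterated logarithm. Among maps with $e^{pK}\in L^1_{\rm loc}$, the image of the circle can have positive measure for the gauge $r^2(\log\frac1r)^p(\log\log\frac1r)^q$ if and only if $q>p$. For general sets of Minkowski dimension below 2 the threshold is $q=0$ instead. We also prove the endpoint area distortion estimate for David maps, which settles a conjecture of Hirviniemi, Prause and Saksman.

## 1. Results

Write $|E|$ for area. Let $f\in W^{1,1}_{\rm loc}$ be an orientation-preserving planar homeomorphism of finite distortion $K_f$, so that $|Df|^2=K_f\operatorname{Jac}f$. For $p>0$, call $f$ **$p$-David** if for each compact set $X$ in its domain there is $M$ such that
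$$|X\cap\{K_f>t\}|\le Me^{-pt}\qquad(t\ge1).\tag{1}$$
This holds whenever $e^{pK_f}\in L^1_{\rm loc}$. Let $\mathcal H^{p,q}$ be the Hausdorff measure with gauge
$$h_{p,q}(r)=r^2\Big(\log\frac1r\Big)^p\Big(\log\log\frac1r\Big)^q\qquad(r\text{ small}).$$

**Previous results.** Zakeri [Z] proved that David maps can change Hausdorff dimension arbitrarily, and that a David circle $f(\mathbb S^1)$ can have dimension 2. For maps with $e^{pK_f}\in L^1_{\rm loc}$, the best later results I know are the following.

* Herron and Koskela [HK] identified the gauges $h_{s,0}$ as the right scale for David circles. For each $s>p$, they mapped a set of dimension below 2 onto a set of positive $\mathcal H^{s,0}$-measure.
* Astala, Gill, Rohde and Saksman [AGRS] proved $|f(E)|\le C_s\log^{-s}(e+1/|E|)$ for each $s<p$.
* Koskela, Zapadinskaya and Zürcher [KZZ] (see also Rajala [R]) proved $\mathcal H^{s,0}(f(E))=0$ for each $s<p$ whenever $\dim_HE<2$.
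* Hirviniemi, Prause and Saksman [HPS] proved the area estimate with $s=p$ for radial maps.

We settle the critical exponent $s=p$ and determine the next term.

**Theorem 1 (circles).** Let $p>0$.

(a) Every $p$-David map $f:\mathbb C\to\mathbb C$ satisfies $\mathcal H^{p,p}(f(\mathbb S^1))=0$.

(b) For every $q>p$ there are a David map $f:\mathbb C\to\mathbb C$ with $e^{pK_f}\in L^1_{\rm loc}$, and a compact set $E\subset\mathbb S^1$ of Minkowski dimension 0, such that $\mathcal H^{p,q}(f(E))>0$.

**Theorem 2 (general sets).** Let $p>0$.

(a) Let $f:\mathbb C\to\mathbb C$ be $p$-David. If $E$ is compact with upper Minkowski dimension below 2, then $\mathcal H^{p,0}(f(E))<\infty$. If only $\dim_HE<2$, then $\mathcal H^{p,q}(f(E))=0$ for all $q<-1$.

(b) There are a David map $f$ with $e^{pK_f}\in L^1_{\rm loc}$, and a compact set $E$ of upper Minkowski dimension below 2, such that $\mathcal H^{p,0}(f(E))>0$.

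**Theorem 3 (area).** If $f$ is $p$-David and $X$ is a compact subset of its domain, then
$$|f(E)|\le C\log^{-p}(e+1/|E|)\qquad\text{for all measurable }E\subset X.$$

**Corollary.** If $f$ is $p$-David and $\varepsilon>0$, then
$$|Df|^2\log^{p-1}(e+|Df|)\,\big(\log\log(10+|Df|)\big)^{-1-\varepsilon}\in L^1_{\rm loc}.$$
If $p=1$, then also $|Df|^2\log^{-1-\varepsilon}(e+K_f)\in L^1_{\rm loc}$.

The corollary was conjectured in [HPS]. There the two statements were proved with $1+3p+\varepsilon$ and $4+\varepsilon$, respectively, in place of $1+\varepsilon$.

We do not decide the range $-1\le q\le0$ under the hypothesis $\dim_HE<2$ alone.

**Sources of the methods.** Applying Harnack's inequality to an entropy is the method of Astala [A] and Eremenko–Hamilton [EH]. We iterate David's factorization [D], which is used once in [AGRS]. That dimension distortion improves on a line goes back to Smirnov [S] and Prause–Smirnov [PS]; see also [NP]. In small dimension $\alpha$ we need a relative gain of order $\alpha/\log(1/\alpha)$, which we obtain by a different argument in Section 4. The examples combine Astala's iterated radial stretchings with a round-disc version of Zakeri's twist lemma.

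## 2. Preliminaries

A map is *principal* if its Beltrami coefficient has compact support and it equals $z+O(1/z)$ at infinity. Write $\mathcal C$ and $\mathcal S$ for the Cauchy and Beurling transforms; $\mathcal S$ is an isometry of $L^2$. For a disc or square $D$, $\lambda D$ is its concentric dilate.

Besides classical quasiconformal theory, we use the following standard facts; see [AIM, Chapters 20–21] and [AGRS].

* A compactly supported coefficient whose distortion satisfies (1) has a unique principal solution. Any homeomorphic $W^{1,1}_{\rm loc}$ solution on a domain is this solution followed by a conformal map.
* A David map $F$ and its inverse preserve null sets, and the change of variables formula holds. Moreover $F^{-1}\in W^{1,2}_{\rm loc}$ and $\int_{F(A)}|DF^{-1}|^2=\int_AK_F$.
* A David map followed by a quasiconformal map is David, and the chain rule holds.

Conformal maps are locally bi-Lipschitz. So, for all the upper bounds, we may assume that $f$ is principal and that $K=K_f$ satisfies (1) with $X=\mathbb C$. In Theorem 1(a) we may also replace $\mathbb S^1$ by $[0,1]$. Constants $c,C>0$ may depend on $f$ and $p$. By (1),
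$$\int_AK\le C|A|\log(e+1/|A|).\tag{2}$$

**Lemma 4.** Let $F:\mathbb C\to\mathbb C$ be David and let $D$ be a closed disc. In any square grid, at most $C|D|^{-1}\int_{2D}K_F$ squares meet $F(D)$ without being contained in $F(2D)$. The constant is absolute.

*Proof.* Let $r$ be the mesh. The claim is clear if $\operatorname{diam}F(D)\le4r$. Otherwise take a cutoff $\chi$ equal to 1 on $D$ and 0 off $2D$, with $|\nabla\chi|\le1/\operatorname{rad}D$. Then $\psi=\chi\circ F^{-1}$ satisfies $\int|\nabla\psi|^2\le\pi|D|^{-1}\int_{2D}K_F$.

Let $z$ be the centre of a square being counted. Every circle about $z$ with radius in $(r,2r)$ meets both of the connected sets $F(D)$ and $\mathbb C\setminus F(2D)$. Hence $\int_{\mathbb D(z,2r)}|\nabla\psi|^2\ge c$. These discs have bounded overlap. ∎

**Lemma 5.** Let $F$ be a principal David map with $K_F=1$ off a bounded set $A$, and put $\varepsilon^2=\int_AK_F$. Then $|F(A)|\le4\varepsilon^2$. If $\varepsilon\le1$, then $\|F-\mathrm{id}\|_\infty\le C\sqrt\varepsilon$ with $C$ absolute.

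*Proof.* Put $G=F^{-1}$ and $\omega=\bar\partial G$. Then $G=\mathrm{id}+\mathcal C\omega$ and $\|\omega\|_2\le\varepsilon$. Since $1=\partial G-\mathcal S\omega$,
$$|F(A)|^{1/2}\le\|\partial G\|_{L^2(F(A))}+\|\omega\|_2\le2\varepsilon .$$
It follows that $\|\omega\|_1\le2\varepsilon^2$. If $\varepsilon\le1$, then $G-\mathrm{id}$ and its gradient therefore have $L^2$ norm at most $C\varepsilon$ on every disc of radius 2.

Put $r=\sqrt\varepsilon$. Around any point $z$ there is then a circle with radius in $(r,2r)$ on which $|G-\mathrm{id}|\le C(\varepsilon/r+\varepsilon)$. Since $G$ is a homeomorphism, $G(z)$ lies in the convex hull of the image of this circle. So $|G(z)-z|\le C\sqrt\varepsilon$. ∎

## 3. Entropy and the endpoint area estimate

A *density* is a compactly supported probability density lying in $L^r$ for some $r>1$. Quasiconformal push-forward preserves this class. Put $\mathcal E(\rho)=\int\rho\log\rho$. If $\rho$ vanishes off $V$, Jensen's inequality gives $\mathcal E(\rho)\ge-\log|V|$.

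In the next lemma it is essential that $A$ need not be a disc.

**Lemma 6.** Let $A$ be bounded and measurable, and let $V\subset A$ be open. Let $g$ be a principal $v$-quasiconformal map whose coefficient vanishes on $V$ and off $A$. For every density $\rho$ with support in $V$,
$$\mathcal E(g_*\rho)\ge\frac1v\,\mathcal E(\rho)+\Big(1-\frac1v\Big)\log\frac1{|A|}-v .$$

*Proof.* We may assume $v>1$. Put $k=\frac{v-1}{v+1}$ and $\hat\mu=\mu_g/k$. For $|\lambda|<1$ let $g_\lambda$ be the principal map with coefficient $\lambda\hat\mu$. On $V$,
$$g_\lambda'=1+\sum_{n\ge1}\lambda^n\mathcal S\psi_n,\qquad\psi_1=\hat\mu,\quad\psi_{n+1}=\hat\mu\,\mathcal S\psi_n .$$
Since $|\hat\mu|\le\chi_{A\setminus V}$, we have $\int_V|\mathcal S\psi_n|^2\le\|\psi_n\|_2^2-\|\psi_{n+1}\|_2^2$. By Parseval's identity, the mean of $|g_\lambda(V)|$ over any circle $|\lambda|=r$ is at most $|V|+\|\hat\mu\|_2^2\le|A|$.

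The function
$$Y(\lambda)=\mathcal E((g_\lambda)_*\rho)+\log|A|=\mathcal E(\rho)-\int\rho\log|g'_\lambda|^2+\log|A|$$
is harmonic, and $Y^-\le e^{-Y}\le|g_\lambda(V)|/|A|$. So the circular means of $Y^-$ are at most 1. Apply the Poisson formula on $|\lambda|=r$. Bound the kernel from below on $Y^+$ and from above on $Y^-$, and let $r\to1$. This gives $Y(k)\ge Y(0)/v-v$. ∎

### A chain of factorizations

Let $U$ be a bounded open set and $T\ge1$, with
$$\int_UK\le e^{-pT}.\tag{3}$$
For $1\le s\le T$, let $f_s$ be the principal map whose coefficient is pointwise a nonnegative multiple of $\mu_f$ and whose distortion is
$$K_s=K\ \text{ on }U,\qquad K_s=\max(1,K/s)\ \text{ off }U.$$
Thus $f_1=f$. For $s<s'\le T$, the chain rule and uniqueness give $f_s=g\circ f_{s'}$, where $g$ is principal and $K_g\circ f_{s'}=K_s/K_{s'}$. In particular $g$ is $(s'/s)$-quasiconformal, and it is conformal on $f_{s'}(U)$.

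Put $A_t=U\cup\{K>t\}$. For $1\le t\le s\le T$ we have $K_s=1$ off $A_t$, and
$$\int_{A_t}K_s\le e^{-pT}+\frac1t\int_{\{K>t\}}K\le Ce^{-pt}.$$
By Lemma 5,
$$|f_s(A_t)|\le Ce^{-pt},\qquad\text{and}\qquad\|f_s-\mathrm{id}\|_\infty\le Ce^{-ps/4}\ \text{ for large }s.\tag{4}$$

Given a density $\rho_1$ with support in $f(U)$, put
$$\rho_s=(f_s\circ f^{-1})_*\rho_1,\qquad Z(s)=\mathcal E(\rho_s)/s .$$
By (4), $Z(s)\ge-C$. Lemma 6 with $A=f_{s'}(A_s)$ and $V=f_{s'}(U)$ gives
$$Z(s)\ge Z(s')+\Big(\frac1s-\frac1{s'}\Big)(ps-C)-\frac{s'}{s^2}.\tag{5}$$
None of these constants depends on $U$, $T$ or $\rho_1$.

**Proof of Theorem 3.** We may assume that $|E|$ is positive and small. Take a bounded open set $U\supset E$ with $|U|\le2|E|$. By (2), condition (3) holds with $T=\frac1{2p}\log(1/|E|)$. By (5),
$$Z(j^2)\ge Z((j+1)^2)+\frac{2p}j-\frac C{j^2}.$$
Summing over $1\le j<\lfloor\sqrt T\rfloor$ gives $\mathcal E(\rho_1)\ge p\log T-C$. Taking $\rho_1$ uniform on compact sets exhausting $f(U)$, we get $|f(U)|\le CT^{-p}$. ∎

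**Proof of the Corollary.** Work in a compact set. The set $E_n=\{2^n\le\log|Df|<2^{n+1}\}$ has area at most $Ce^{-2^n}$, since $Df\in L^1$. Split it according to whether $K\le5\cdot2^n/p$. Theorem 3 and (1) give
$$\int_{E_n}|Df|^2\le C2^n|f(E_n)|+Me^{4\cdot2^n}e^{-5\cdot2^n}\le C2^{n(1-p)}.$$
If $p=1$, Theorem 3 also gives $\int_{\{2^n<K\le2^{n+1}\}}|Df|^2\le C$. Both claims now follow from $\sum n^{-1-\varepsilon}<\infty$. ∎

**Proof of Theorem 2(a).** Fix $\beta<2$ larger than the relevant dimension of $E$, which we may assume bounded. Consider a family of discs meeting $E$, with radii $r_i\in(2^{-2n},2^{-n}]$ and $\sum r_i^\beta\le1$. There are at most $16^n$ of them, and their doubles have total area at most $C2^{-(2-\beta)n}$.

By Theorem 3, Lemma 4 and (2), the image of their union is covered by at most $C64^nn^{-p}+Cn16^n$ squares of side $8^{-n}$. The $h_{p,q}$-sum of this cover is at most $C(\log n)^q$.

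In the Minkowski case, one such family covers $E$ for every large $n$; take $q=0$. In the Hausdorff case, for every $j_0$ the set $E$ is covered by such families with $n=2^j$, $j\ge j_0$. The total is at most $C\sum_{j\ge j_0}j^q$, which tends to 0 if $q<-1$. ∎

## 4. A strict gain for measures on a line

In this section all constants are absolute. Write $H(w)=-\sum w_i\log w_i$ for Shannon entropy.

**Lemma 7.** Let $m\ge1$, and let $w=(w_I)$ be a probability vector on the dyadic intervals of length $2^{-m}$ in $[0,1)$. Let $\sigma$ spread the mass $w_I$ uniformly over $I$, and put $\varphi(z)=\int(\xi-z)^{-2}d\sigma(\xi)$. For every integer $\Lambda\ge1$,
$$\frac1\pi\int_{|\operatorname{Im}z|<2}|\varphi|\le m\log4-H(w)-\frac{cH(w)}\Lambda+Cm2^{-\Lambda/2}+C .$$

*Proof.* Put $\ell=2^{-m}$, $t=m\log2$ and $H=H(w)$. Let $u$ be the Poisson extension of $\sigma$ to the upper half-plane, so that $|\varphi|=\pi|\nabla u|$.

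For $z=x+iy$ with $y>0$, let $\langle\cdot\rangle$ be the mean with respect to the probability measure proportional to $|\xi-z|^{-2}d\sigma(\xi)$. Put
$$\zeta(\xi)=\frac{\xi-\bar z}{\xi-z},\qquad\theta=\frac{y|\nabla u|}u=|\langle\zeta\rangle|,\qquad\kappa=1-\theta^2 .$$
Since $|\zeta|=1$, $\kappa$ is the variance of $\zeta$. It equals half the double mean of
$$|\zeta(\xi)-\zeta(\xi')|^2=\frac{4y^2(\xi-\xi')^2}{|\xi-z|^2|\xi'-z|^2}.$$
Hence $\kappa(z)\asymp\kappa(z')$ whenever $z$ and $z'$ are at bounded hyperbolic distance.

On the strip $\ell<y<1$ consider the measure $d\Pi=u\,dx\,dy/y$, which has mass $t$. Put $\mathcal D=\int\kappa^2d\Pi$.

*Step 1: the deficit is at least a multiple of $\mathcal D$.* Let $e(y)=\int u\log u\,dx$. Since $\Delta(u\log u)=|\nabla u|^2/u$,
$$e''(y)=\int\frac{|\nabla u|^2}u\,dx\in[0,y^{-2}].$$
For $y\ge1$ we have $e(y)=-\log y+O(1)$. So $e'(\infty)=0$ and $|ye'(y)|\le1$. Jensen's inequality gives $e(\ell)\le\sum w_I\log(w_I/\ell)=t-H$. Integrating by parts,
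$$\int\theta^2d\Pi=\int_\ell^1ye''(y)\,dy\le t-H+C .$$
Now $2\theta=1+\theta^2-(1-\theta)^2\le1+\theta^2-\kappa^2/4$, and $\theta\,d\Pi=|\nabla u|\,dx\,dy$.

The region $1<|y|<2$ contributes $O(1)$ to $\int|\varphi|$. So does the region $|y|<\ell$: by convexity it suffices to check a single interval $[\alpha,\alpha+\ell]$, for which $\varphi(z)=1/((\alpha-z)(\alpha+\ell-z))$. Using the symmetry between the two half-planes,
$$\frac1\pi\int_{|y|<2}|\varphi|\le2t-H-\mathcal D/4+C.\tag{6}$$
It remains to prove
$$H\le C\Lambda(1+\mathcal D)+Cm2^{-\Lambda/2}.\tag{7}$$

*Step 2: three facts about vertical lines.* Put
$$b(\xi)=\frac{(\xi-x)^2}{|\xi-z|^2},\qquad a(z)=\langle b\rangle,\qquad W(z)=\int(1-b)\,d\sigma=\pi yu,\qquad a_0=\tfrac1{200}.$$
A dot denotes the derivative in $\log(1/y)$ at fixed $x$. We have $\dot b=2b(1-b)$ and $\operatorname{Re}\zeta=2b-1$. Therefore
$$\dot W=-2aW,\qquad\dot a=2a(1-a)-4\operatorname{Var}b\ge2a(1-a)-\kappa.\tag{8}$$

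Next, for $0<y'\le y$,
$$\int\frac{W(x+iy)}{W(x+iy')}\,d\sigma(x)\le C\frac y{y'}.\tag{9}$$
To see this, partition $\mathbb R$ into intervals $I$ of length $y'$. On $I$ the denominator is at least $\sigma(I)/2$, and the numerator is comparable to its average over $I$. Then use $\int W(x+iy)\,dx=\pi y$.

Finally,
$$a(x+iy)\le a_0,\quad a(x'+iy)\le a_0,\quad|x-x'|\le y\quad\Longrightarrow\quad|x-x'|\le y/2.\tag{10}$$
Otherwise the two functions $b$ would have sum at least $1/17$ at every $\xi$. The two probability measures are comparable within a factor 9, so we would get $10a_0\ge1/17$, which is false.

*Step 3: coding a random point.* Let $x$ be random with law $\sigma$. Call a scale $k\in\{0,\dots,m-1\}$

* *branching* if $a(x+i2^{-k})>a_0$;
* *rough* if $\kappa(x+iy)\ge a_0$ for some $y\in[2^{-k-1},2^{-k}]$.

Let $S$ be the set of branching scales and $R$ the number of rough scales. Writing $u$ as a Poisson integral and using the local comparability of $\kappa$, we get $\mathbb ER\le C\mathcal D$.

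Consider the points $x\in[0,1)$ with a prescribed set $S$. If $k\notin S$, then by (10) a subset of diameter at most $2^{-k}$ has diameter at most $2^{-k-1}$. If $k\in S$, it splits into two subsets of that diameter. So these points meet at most $2^{\#S+1}$ dyadic intervals of length $\ell$. Consequently
$$H\le H(S)+(\mathbb E\#S+1)\log2,\tag{11}$$
where $H(S)$ is the entropy of the random set $S$.

Along non-rough scales, (8) gives $\dot a\ge a_0/2$ whenever $a_0\le a\le3/4$. This has two consequences.

First, a run of consecutive branching scales can end only at a rough scale or at $m-1$. So $S$ is determined by a set of at most $2R+2$ endpoints in $\{0,\dots,m\}$. Gibbs' inequality, with weight $e^{-\Lambda}$ for each endpoint, gives
$$H(S)\le\Lambda\,\mathbb E(2R+2)+(m+1)e^{-\Lambda}.$$

Second, suppose that $k\in S$, $k+\Lambda\le m$, and none of $k,\dots,k+\Lambda-1$ is rough. Then $a\ge3/4$ on this stretch, apart from an initial part of bounded length. By (8),
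$$W(x+i2^{-k-\Lambda})\le C2^{-3\Lambda/2}\,W(x+i2^{-k}).$$
By (9) and Markov's inequality, this has probability at most $C2^{-\Lambda/2}$. Hence
$$\mathbb E\#S\le\Lambda(\mathbb ER+1)+Cm2^{-\Lambda/2}.$$
Substituting both bounds into (11) proves (7). ∎

We now turn Lemma 7 into a statement about quasiconformal maps. Fix $B=256$. Divide a square $Q$ into $4^m$ equal squares $Q'$. For a probability vector $w$ on them, put
$$\Delta(w,g)=\sum_{Q'}w_{Q'}\log\frac{w_{Q'}\,|g(Q)|}{|g(Q')|}\ge0 .$$
In particular $\Delta(w,\mathrm{id})=m\log4-H(w)$.

**Lemma 8.** There is a constant $C_0$ such that the following holds for every $B$-quasiconformal $g:\mathbb C\to\mathbb C$.

(a) If $\rho$ is a density on $Q$ and $g$ is conformal near its support, then
$$\mathcal E(g_*\rho)+\log|g(Q)|\ge\tfrac1B\big(\mathcal E(\rho)+\log|Q|\big)-C.$$

(b) If $1\le v\le B$ and $|3Q\cap\{K_g>v\}|\le e^{-C_0m}|Q|$, then
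$$\Delta(w,g)\ge\tfrac1v\Delta(w,\mathrm{id})-C\sqrt m .$$

(c) Suppose in (b) that $v\ge2$ and that $w$ is carried by a single row of squares. Then, for every integer $\Lambda\ge1$, one may add $cH(w)/\Lambda-Cm2^{-\Lambda/2}$ to the right side.

*Proof.* Normalize $Q=[0,1]^2$. Let $g^*$ be the principal map with coefficient $\mu^*=\mu_g\chi_{3Q}$. Such maps form a compact family, and $g\circ(g^*)^{-1}$ is conformal inside $g^*(3Q)$. Koebe's distortion theorem gives
$$\operatorname{Jac}g/|g(Q)|\asymp\operatorname{Jac}g^*\quad\text{a.e. on }Q.\tag{12}$$
So (a) follows from Lemma 6, applied to $g^*$ with $A=3Q$.

For (b) and (c) we may assume that $m$ is large, since $\Delta(w,g)\ge0$. Let $\tilde g$ be the principal map with coefficient $\tilde\mu=\mu^*\chi_{\{K_g\le v\}}$. Then
$$\bar\partial(g^*-\tilde g)=(I-\tilde\mu\mathcal S)^{-1}\big((\mu^*-\tilde\mu)\,\partial g^*\big).$$
For $2<r<r'$ close enough to 2, the inverse is uniformly bounded on $L^r$, and $\partial g^*$ is uniformly bounded in $L^{r'}(3Q)$. Hölder's inequality and the Cauchy transform give $\|g^*-\tilde g\|_\infty\le Ce^{-cC_0m}$.

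Let $\alpha_{Q'}$ and $\beta_{Q'}$ be the lower vertices of $Q'$. By quasisymmetry and Hölder continuity of the inverse,
$$|g^*(Q')|^{1/2}\asymp|g^*(\beta_{Q'})-g^*(\alpha_{Q'})|\ge c2^{-Bm}.$$
So, if $C_0$ is large enough,
$$|g^*(Q')|\asymp|\tilde g(\beta_{Q'})-\tilde g(\alpha_{Q'})|^2.\tag{13}$$

If $v=1$, then $\tilde g=\mathrm{id}$ and we are done. Otherwise put $k=\frac{v-1}{v+1}$, and let $g_\lambda$ be the principal map with coefficient $\lambda\tilde\mu/k$. The function
$$Y(\lambda)=\sum_{Q'}w_{Q'}\log\frac{w_{Q'}}{|g_\lambda(\beta_{Q'})-g_\lambda(\alpha_{Q'})|^2}$$
is harmonic in the unit disc. We have $Y(0)=\Delta(w,\mathrm{id})$, and $Y(k)=\Delta(w,g)+O(1)$ by (12) and (13).

For an $L$-quasiconformal map $G$ of the plane, the maximum of $|G(z)-G(z_0)|$ on a circle about $z_0$ is at most $e^{\pi L}$ times the minimum [LV]. Hence
$$\sum_{Q'}|g_\lambda(\beta_{Q'})-g_\lambda(\alpha_{Q'})|^2\le e^{C/(1-|\lambda|)}|g_\lambda(Q)|.$$
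The area theorem gives $|g_\lambda(Q)|\le C$. By Jensen's inequality, $Y(\lambda)\ge-C/(1-|\lambda|)$.

Every positive harmonic function $P$ in the unit disc satisfies
$$P(r)\ge\frac{1-r}{1+r}P(0)+\frac{2r(1-r)}{(1+r)^3}\Big(P(0)-\tfrac12|\nabla P(0)|\Big)\qquad(0<r<1),$$
and the last bracket is nonnegative. This follows from the Herglotz representation and the inequality
$$\frac{1-r^2}{1-2r\cos\vartheta+r^2}-\frac{1-r}{1+r}\ge\frac{2r(1-r)}{(1+r)^3}(1+\cos\vartheta).$$
Apply it with $\delta=m^{-1/2}$, $P(\lambda)=Y((1-\delta)\lambda)+C/\delta$ and $r=k/(1-\delta)$. Since $0\le Y(0)\le m\log4$, we obtain (b). If $v\ge2$, we obtain in addition the term $c\big(Y(0)-\frac12|\nabla Y(0)|\big)$.

In case (c), translate vertically so that the row rests on $[0,1]$. Since $g_\lambda=\mathrm{id}+\lambda\,\mathcal C\tilde\mu/k+O(\lambda^2)$,
$$Y(\lambda)=Y(0)+\frac2\pi\operatorname{Re}\Big(\lambda\int\frac{\tilde\mu}k\,\varphi\Big)+O(\lambda^2),$$
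with $\varphi$ as in Lemma 7. That lemma gives
$$Y(0)-\tfrac12|\nabla Y(0)|\ge cH(w)/\Lambda-Cm2^{-\Lambda/2}-C.\qquad∎$$

## 5. Proof of Theorem 1(a)

Suppose that $\mathcal H^{p,p}(f([0,1]))>0$. By Frostman's lemma, $f([0,1])$ carries a probability measure $\nu$ giving mass at most $Ch_{p,p}(r)$ to every square of small side $r$. Put $\sigma=(f^{-1})_*\nu$. Let $H_n$ be the entropy of $\sigma$ on the dyadic intervals of length $2^{-n}$. Define
$$s_j=16^j,\qquad n_j=\lceil4ps_j\rceil,\qquad\eta_j=H_{n_j}/s_j,\qquad\Lambda_j=\lceil4\log_2(j+2)\rceil .$$
Note that $0\le\eta_j\le C$.

Fix a large integer $J$; no constant below depends on it. Put $N=n_J$ and $T=s_J$. Let $U$ be the open $2^{1-N}$-neighbourhood of $[0,1]$. Then (3) holds, by (2).

For each dyadic interval $I\subset[0,1)$ of length $2^{-N}$, let $D_I$ be the closed disc with diameter $\bar I$. We use the notation of Section 3 with
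$$\rho_1=\sum_I\sigma(I)\,\frac{\chi_{f(2D_I)}}{|f(2D_I)|}.$$
We will bound $\mathcal E(\rho_1)$ from above and from below.

### The upper bound

Put $\phi(\tau)=(\tau\log\tau)^p$. By Lemma 4 and (2), for all small $r$,
$$\sigma(I)\le C\phi(\log\tfrac1r)\big(|f(2D_I)|+Nr^2\big).$$
For $\sigma(I)>0$ choose $r=c\,\sigma(I)/N$, with $c$ so small that the second term contributes at most $\sigma(I)/2$. Then
$$\frac{\sigma(I)}{|f(2D_I)|}\le C\phi\Big(\log\frac{CN}{\sigma(I)}\Big).$$
The sets $f(2D_I)$ have overlap at most 3, and $\log\phi$ is concave on $(1,\infty)$. Therefore
$$\mathcal E(\rho_1)\le\sum_I\sigma(I)\log\frac{\sigma(I)}{|f(2D_I)|}+\log3\le\log\phi\big(H_N+\log(CN)\big)+C.$$
This gives
$$\mathcal E(\rho_1)\le p\log(s_J\eta_J+CJ)+p\log J+C.\tag{14}$$

### The lower bound

**Proposition 9.** For $0\le j\le J-2$,
$$Z(s_j)\ge Z(s_{j+2})+p\log256+c\,\frac{H_{n_{j+1}}-H_{n_j}}{s_j\Lambda_j}-\frac C{(j+2)^2}.$$

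*Proof.* For bounded $j$ this follows from (5), so let $j$ be large. Write
$$s=s_j,\qquad s'=s_{j+2}=Bs,\qquad\Lambda=\Lambda_j,\qquad\rho=\rho_{s'},\qquad g=f_s\circ f_{s'}^{-1}.$$
Then $g$ is $B$-quasiconformal and conformal near the support of $\rho$, and $g_*\rho=\rho_s$.

For $1\le v<B$ we have $\{K_g>v\}\subset f_{s'}(A_{sv})$ up to a null set. By (4), this set has area at most $Ce^{-psv}$. Hence
$$\int_{\{K_g>1\}}e^{psK_g}\le Cs.\tag{15}$$

Use the dyadic grid translated by $i/3$. Its horizontal lines of level $k$ stay at distance at least $2^{-k}/3$ from $\mathbb R$. Choose a random point with law $\rho$, and let $Q_k$ be the square of side $2^{-k}$ containing it. Put
$$y_k=\log\frac{\rho(Q_k)}{|Q_k|},\qquad y_k^g=\log\frac{\rho(Q_k)}{|g(Q_k)|}.$$
Let $m=\lceil\sqrt s\,\rceil$, and let $n$ be the least multiple of $m$ with $2^{-n}\le e^{-ps'}$. Then $n_{j+1}\le n\le Cs$.

Let $Q$ be a square of level $k\in\{0,m,\dots,n-m\}$ with $\rho(Q)>0$. Let $w^Q$ be the conditional distribution of $\rho$ on its subsquares of level $k+m$. Then
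$$\mathbb E[y^g_{k+m}-y^g_k\mid Q]=\Delta(w^Q,g),\qquad\mathbb E[y_{k+m}-y_k\mid Q]=\Delta(w^Q,\mathrm{id}).$$

*Step 1: the distortion seen by a typical square.* Put $C_1=C_0+1$ and
$$v(y)=\min\Big\{B,\ \max\Big(1,\frac{y+C_1m}{ps}\Big)\Big\},\qquad\Phi(y)=\int_0^y\frac{dy'}{v(y')}.$$
Call $Q$ *good* if the hypothesis of Lemma 8(b) holds with $v=v(y_k)$. If $Q$ is not good, then $v<B$, so $psv\ge y_k+C_1m$. Consequently
$$\rho(Q)=e^{y_k}|Q|\le e^{y_k+C_0m}\,|3Q\cap\{K_g>v\}|\le e^{-m}\int_{3Q\cap\{K_g>1\}}e^{psK_g}.$$
By (15), $Q_k$ is good except with probability $Cse^{-m}$.

Since $\Phi$ is concave, every $Q$ satisfies
$$\Delta(w^Q,\mathrm{id})/v(y_k)\ge\mathbb E[\Phi(y_{k+m})-\Phi(y_k)\mid Q].\tag{16}$$

*Step 2: scales at which $\rho$ lies in one row.* By (4), $\rho$ can be coupled with $\sigma$ so that paired points are within $2^{1-N}+Ce^{-64ps}$ of each other. For large $s$ this is less than $2^{-n_{j+1}}/3$.

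So, for each $k\le n_{j+1}$, $\rho$ is carried by at most $C2^k$ squares of level $k$, all in one row. Its entropy on these squares is $H_k+O(1)$. If also $k\ge n_j$, then
$$\mathbb P\big(v(y_k)<2\big)\le\mathbb P(y_k<2ps)\le C2^{-k}e^{2ps}\le C(e^2/16)^{ps}.$$
Thus Lemma 8(c) applies to $Q_k$ whenever $[k,k+m]\subset[n_j,n_{j+1}]$, except with probability $Cse^{-m}$. By the chain rule for entropy, the sum of $\mathbb EH(w^{Q_k})$ over these $k$ is at least $H_{n_{j+1}}-H_{n_j}-Cm$.

*Step 3: summing over scales.* Apply Lemma 8(c) where Step 2 allows it, and Lemma 8(b) to the other good squares. On the remaining squares use only $\Delta(w^Q,g)\ge0$. Each exceptional square costs at most $Cm$ times its probability, so the exceptions cost $O(1)$ in total.

We have $\Phi(y_0)\le0$. Also $\mathbb Ey_0^g\ge-C$, because $g$ moves points by a bounded amount. There are at most $Cs/m$ values of $k$. Summing over them and using (16),
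$$\mathbb Ey_n^g\ge\mathbb E\Phi(y_n)+c\,\frac{H_{n_{j+1}}-H_{n_j}}\Lambda-Cs^{3/4}-Cs2^{-\Lambda/2}.\tag{17}$$
Next apply Lemma 8(a) to the conditional densities on the squares of level $n$. This gives
$$\mathcal E(g_*\rho)-\mathbb Ey_n^g\ge\tfrac1B\big(\mathcal E(\rho)-\mathbb Ey_n\big)-C.\tag{18}$$

*Step 4: $y_n$ is large.* Cover $U$ by at most $Ce^{ps'}$ discs of radius $e^{-ps'}$, and let $U'$ be the union of their doubles. Lemma 5 with $A=U'\cup A_{s'}$, together with (2), gives $|f_{s'}(U')|\le Cse^{-ps'}$.

By Lemma 4 and (2), the squares of level $n$ meeting $f_{s'}(U)$ have total area at most
$$Cse^{-ps'}+Cse^{ps'}4^{-n}\le Cse^{-ps'}.$$
Hence $\mathbb P(y_n<ps'-\tau)\le Cse^{-\tau}$ for $\tau\ge0$, and so $\mathbb E(ps'-y_n)_+\le C\log s$.

The function $\Phi(y)-y/B$ is 1-Lipschitz. For $y\ge ps'$ it is constant, with value $ps\log B+O(m)$. Therefore
$$\mathbb E[\Phi(y_n)-y_n/B]\ge ps\log B-Cm.\tag{19}$$
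Add (17) and (18), insert (19), and divide by $s$. Since $s^{-1/4}=2^{-j}$ and $2^{-\Lambda/2}\le(j+2)^{-2}$, the proposition follows. ∎

### The contradiction

Since $\Lambda_j$ is nondecreasing,
$$\sum_{j=0}^{J-2}\frac{H_{n_{j+1}}-H_{n_j}}{s_j\Lambda_j}=\sum_{j=0}^{J-2}\frac{16\eta_{j+1}-\eta_j}{\Lambda_j}\ge15\sum_{j=1}^{J-1}\frac{\eta_j}{\Lambda_j}-C .$$
Sum Proposition 9 over $j$. Use $Z\ge-C$, and $Z(s_0)\ge Z(s_1)-C$ from (5). For some fixed $c_1>0$ we obtain
$$\mathcal E(\rho_1)\ge p\log s_J+p\,\Sigma_J-C,\qquad\text{where }\ \Sigma_J=c_1\sum_{j=1}^{J-1}\frac{\eta_j}{\Lambda_j}.$$
Comparison with (14) gives $e^{\Sigma_J}\le CJ\eta_J+CJ^216^{-J}$. As $\Sigma_J\ge0$, it follows that $\eta_J\ge ce^{\Sigma_J}/J$ for all large $J$.

The increments $\Sigma_{J+1}-\Sigma_J=c_1\eta_J/\Lambda_J$ are bounded. So for all large $J$,
$$e^{-\Sigma_J}-e^{-\Sigma_{J+1}}\ge c\,e^{-\Sigma_J}\frac{\eta_J}{\Lambda_J}\ge\frac c{J\log J}.$$
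The left sides have sum at most 1, while the right sides have infinite sum. This contradiction proves Theorem 1(a). ∎

## 6. The examples

In this section a *similarity* means a map $az+b$ with $a>0$.

**Lemma 10.** There is a constant $C$ such that for every $K\ge C$ there exist at most $K^C$ disjoint closed discs $D_i\subset\mathbb D$ centred on $\mathbb R$, and a $K$-quasiconformal map $\Psi$ of the plane, with these properties:

* $\Psi$ is the identity off $\mathbb D$ and a similarity on each $D_i$;
* the discs $\Psi(D_i)$ have radii at most $1/2$ and total area at least $\pi(1-C/K)$.

*Proof. Step 1: a tree of tiles.* A *graph domain* is a scaled congruent copy of $\{0\le x\le1,\ 0\le y\le\gamma(x)\}$, where $\gamma$ is 1-Lipschitz. It is a *column* if $1\le\gamma\le3$.

A graph domain with $c\le\gamma\le1/c$ can be cut into boundedly many columns of comparable size. To do so, cut it into vertical strips of width $1/k\le c$. Then remove squares from the bottom of each strip until its minimal height lies in $[1/k,2/k)$.

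A column consists of the square $[0,\frac12]^2$ and two graph domains. That square, rescaled to $[-2,2]^2$, consists of $\overline{\mathbb D}$, four corner squares, and four graph domains congruent to $\{|x|\le1/\sqrt2,\ \sqrt{1-x^2}\le y\le2\}$. So each column is tiled by one disc and boundedly many columns.

The unit disc consists of an inscribed square, which is a column, and eight congruent copies of $W_{1/\sqrt2}$. Here the *wedge* $W_a$ is
$$W_a=\{0\le x\le a,\ 0\le y\le\gamma_0(x)\},\qquad\gamma_0(x)=\sqrt{1-(x-1/\sqrt2)^2}-1/\sqrt2 .$$
On $[0,1/\sqrt2]$ the function $\gamma_0$ is concave and 1-Lipschitz, with $x/3\le\gamma_0(x)\le x$. So $W_a$ is tiled by $W_{a/2}$ and boundedly many columns.

Iterating these rules gives a tree of tiles with root $\overline{\mathbb D}$. Its leaves are the other discs, and they have radii below $1/2$. There is $\eta>0$ such that each tile $P$, of diameter $d_P$, has the following properties:

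* $P$ is star-shaped with respect to every point of some disc $\mathbb D(c_P,\eta d_P)\subset P$, where $c_P$ is the centre if $P$ is a disc;
* the children of $P$ have diameter at least $\eta d_P$.

Every tile other than a leaf has a leaf among its children or grandchildren. So the total area of the tiles of generation $n$ decays exponentially. Given a small $\delta>0$, truncate the tree at depth $O(\log\frac1\delta)$, so that the retained discs have area at least $\pi-\delta$. There are at most $\delta^{-C}$ of them.

*Step 2: two elementary maps.* Let $T_P^\lambda$ be the homothety with centre $c_P$ and ratio $\lambda$. Call $T_P^{1-\delta}P$ the *core* of $P$, and the rest of $P$ its *collar*. Put $\varepsilon=\eta/4$ and $B_P=\overline{\mathbb D}(c_P,\eta d_P/2)$.

There is a $(C_2/\delta)$-quasiconformal map $R_P$ that is the identity off $P$ and equals $T_P^{\varepsilon/(1-\delta)}$ on the core. For a disc, interpolate linearly in the radius. For a general tile, conjugate this map by the radial map, homogeneous of degree one, from a disc onto $P$. That radial map is uniformly bi-Lipschitz after scaling.

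Let $P_i$ be the children of $P$. The discs $B_{P_i}$ have sizes and mutual distances comparable to $d_P$. So there is a $C_3$-quasiconformal map $M_P$, equal to the identity off $\mathbb D(c_P,2d_P)$, that sends each $B_{P_i}$ by a similarity to a disc centred on the horizontal line through $c_P$. One shrinks the discs and slides them into place. The constant is uniform because the configurations form a compact family after scaling.

*Step 3: assembling the map.* Define $\Theta_P$ from the bottom of the truncated tree upwards. If $P$ has no children, put $\Theta_P=R_P$. Otherwise let $\Theta'$ equal $\Theta_{P_i}$ on each child $P_i$ and the identity off $P$, and put
$$\Theta_P=T_P^\varepsilon\circ M_P\circ\Theta'\circ(T_P^\varepsilon)^{-1}\circ R_P .$$
By induction, $\Theta_P$ is the identity off $P$ and maps the core into $B_P$. Its distortion is at most $C_2C_3/\delta$ on the collar and at most $C_2C_3^2/\delta$ everywhere. Indeed, on the core it agrees with $M_P\circ\Theta'$ up to similarities, and $M_P$ is conformal on the images of the children's cores.

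For a leaf, mark its core. For any other tile $P$, mark the images under $T_P^{1-\delta}$ of the marked discs of its children. By induction, $\Theta_P$ sends each marked disc by a similarity to a disc centred on the horizontal line through $c_P$.

A leaf of generation $n$ yields a marked disc of the root, with area smaller by the factor $(1-\delta)^{2n+2}$. By the exponential decay in Step 1, the marked discs of the root have total area at least $\pi-C\delta$. Take $\delta=C_2C_3^2/K$ and $\Psi=\Theta_{\overline{\mathbb D}}^{-1}$. ∎

### The iteration

Let $L_n\ge\log4$ be a sequence growing at most like a power of $\log n$. With $K_*$ a large constant, put
$$t_n=L_1+\dots+L_n,\qquad K_n=\max\big\{K_*,\ (t_{n-1}-2\log n)/p\big\}.$$
For $n\ge2$ we have $L_n/K_n=p\log(t_n/t_{n-1})+O(n^{-3/2})$. Therefore
$$\sum_ne^{pK_n-t_{n-1}}<\infty,\qquad\sum_{k\le n}\frac{L_k}{K_k}=p\log t_n+O(1).\tag{20}$$

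Suppose that for each $n$ we are given a $K_n$-quasiconformal map $\Psi_n$ that is the identity off $\mathbb D$. Suppose it is a similarity on each of finitely many discs $D_{n,i}\subset\overline{\mathbb D}$ with disjoint interiors. Assume that the image discs have radii at most $1/2$ and total area $\pi(1-\varepsilon_n)$, where $\varepsilon_n\le1/2$ and $\sum\varepsilon_n<\infty$.

In each $D_{n,i}=\overline{\mathbb D}(z_0,r)$ apply the radial stretching
$$z\mapsto z_0+(z-z_0)\max\big(|z-z_0|/r,\ e^{-L_n/2}\big)^{1/K_n-1},$$
and then apply $\Psi_n$. The resulting map $F_n$ is $K_n$-quasiconformal, because $\Psi_n$ is conformal in the $D_{n,i}$. It is a similarity on each of the small discs $e^{-L_n/2}D_{n,i}$. These have total area at most $\pi e^{-L_n}$, and their images have total area $\pi(1-\varepsilon_n)e^{-L_n/K_n}$.

Start with $G_0=\mathrm{id}$ and $E_0=\overline{\mathbb D}$. Obtain $G_n$ by precomposing $G_{n-1}$ with a rescaled copy of $F_n$ in each disc of $E_{n-1}$. Let $E_n$ be the union of the corresponding copies of the small discs, and put $E=\bigcap E_n$.

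The discs of $E_n$ and their images have radii at most $2^{-n}$. So the maps $G_n$ and their inverses converge uniformly, and $f=\lim G_n$ is a homeomorphism equal to the identity off $\mathbb D$.

The distortion on $E_{n-1}\setminus E_n$ is at most $K_n$, and $|E_{n-1}|\le\pi e^{-t_{n-1}}$. By (20), the integrals $\int_{\mathbb D}e^{pK_{G_n}}$ are bounded. Hölder's inequality applied to $|DG_n|^2=K_{G_n}\operatorname{Jac}G_n$ then bounds $G_n$ in $W^{1,3/2}_{\rm loc}$. Since $|E|=0$, it follows that $f$ is a David map with $e^{pK_f}\in L^1_{\rm loc}$.

By (20), $|f(E_n)|\asymp t_n^{-p}$. Give each disc $D$ of $f(E_n)$ the mass $|D|/|f(E_n)|$. These assignments are consistent, so they define a probability measure $\nu$ on $f(E)$. It satisfies
$$\nu\big(\mathbb D(z,2^{-n})\big)\le C4^{-n}t_n^p\qquad\text{for all }z\text{ and }n\ge1.\tag{21}$$

**Proof of Theorem 1(b).** Take $L_n=2\log^{q/p}(n+2)$, and take $\Psi_n$ from Lemma 10. Then $K_n\asymp t_n\asymp n\log^{q/p}n$ for $n\ge2$. Since $q>p$, we have $\sum\varepsilon_n\le C\sum1/K_n<\infty$.

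The right side of (21) is comparable to $h_{p,q}(2^{-n})$. By the mass distribution principle, $\mathcal H^{p,q}(f(E))>0$.

All discs of $E_n$ are centred on $\mathbb R$, so $E\subset\mathbb R$. There are at most $e^{Cn\log(n+1)}=e^{o(t_n)}$ of them, with radii at most $e^{-t_n/2}$. Since $t_{n+1}/t_n\to1$, the set $E$ has Minkowski dimension 0. Finally, conjugate $f$ by the Möbius map $(z-2i)/(z+2i)$. This map sends $\mathbb R$ into $\mathbb S^1$ and is bi-Lipschitz on $\overline{\mathbb D}$. ∎

**Proof of Theorem 2(b).** Pack $\mathbb D$ greedily with disjoint open discs, always choosing the largest available radius not exceeding $1/2$. Every open disc in $\mathbb D$ of radius $r\le1/2$ then meets a packing disc of radius at least $r$. By the Lebesgue density theorem, the packing has full area.

Take $\Psi_n=\mathrm{id}$ and $L_n=\log4$. Let the $D_{n,i}$ be the closures of finitely many packing discs with total area at least $\pi(1-2^{-n})$. Then $t_n\asymp n$, and (21) gives $\mathcal H^{p,0}(f(E))>0$.

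It remains to bound the dimension of $E$. Let $x\in E$ and $0<r\le1$. Let $D$ be the last construction disc containing $x$ whose radius is at least $r$. Then $D\cap\mathbb D(x,r)$ contains a disc of radius $r/2$. It therefore meets a disc $D'$ of radius at least $r/2$ in the full rescaled packing of $D$.

The annulus $D'\setminus\frac12\overline{D'}$ misses $E$ and has width at least $r/4$. It also comes within distance $r$ of $x$. This is clear if $x\notin\frac12\overline{D'}$. Otherwise $\frac12\overline{D'}$ is the next construction disc containing $x$, so its radius is less than $r$.

Thus $\mathbb D(x,2r)$ contains a disc of radius $r/8$ missing $E$. So $E$ is uniformly porous, and hence has upper Minkowski dimension below 2. ∎
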